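\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\irred}{Irred}
\DeclareMathOperator{\maxspec}{MaxSpec}

\newcommand{\kk}{\Bbbk}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
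\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\htimes}{\mathbin{\widehat{\otimes}}}

\numberwithin{equation}{section}

\begin{document}

\title[Equivariant map superalgebras: an elementary approach]{An elementary approach to irreducible modules and extensions for equivariant map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie superalgebra, $A$ a finitely generated commutative algebra, and $\Gamma$ a finite group acting on both, freely on the maximal ideals of $A$. For abelian $\Gamma$, Calixto and Macedo classified the finite-dimensional irreducible $(\g\otimes A)^\Gamma$-modules when $\g$ is periplectic, and gave a formula for the extensions between irreducible modules for every $\g$. We give short proofs of both theorems, for arbitrary finite $\Gamma$, using neither highest weight theory nor spectral sequences. The extension formula, as originally stated, fails in two situations. We prove it in a form that holds without exception and contains every correct case of the original, and we show by examples that both corrections are needed.
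\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Twisted loop and current superalgebras belong to the family of equivariant map superalgebras $\cL=(\g\otimes A)^\Gamma$. Here $\g$ is a finite-dimensional simple Lie superalgebra, $A$ is the coordinate ring of an affine scheme of finite type, and $\Gamma$ is a finite group of symmetries of both. Finite-dimensional $\cL$-modules are rarely completely reducible. One therefore asks for a list of the irreducible ones, and for the extensions between them.

When $\g$ is a Lie algebra, the irreducible modules were found by Neher, Savage and Senesi \cite{NSS12}. Their extensions were computed by Kodera \cite{Kod10} for trivial $\Gamma$, by Neher and Savage \cite{NS15} in the equivariant setting, and by Auger and Lau \cite{AL} for twisted current algebras. For superalgebras, with $\Gamma$ abelian and acting freely on $\maxspec(A)$, the classification is due to Savage \cite{Sav14} in the basic case, to Calixto, Moura and Savage \cite{CMS16} in the queer case, and to Bagci \cite{Bag15} in Cartan type. Calixto and Macedo settled the periplectic case in \cite[Theorem~3.9]{CM19}, and described extensions for all $\g$ in \cite[Theorem~5.7]{CM19}. Their classification goes through highest weight modules, Kac's theorem on solvable superalgebras, and Savage's theorem on extending $\cL$-modules to $\g\otimes A$. Their extension theorem goes through the Lyndon--Hochschild--Serre spectral sequence and a study of its transgression map. The sequel \cite{CM23} uses that theorem and the same spectral sequence to treat Kac-like modules.

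The goal of this paper is to prove both theorems directly (Theorems~\ref{thm:class} and~\ref{thm:main}). All that we need about brackets in $\cL$ comes from the single identity \eqref{eq:bracket}. Together with two trace computations, it gives the classification. It also determines the derived algebra of the kernel of an evaluation map. Every $1$-cocycle vanishes on this derived algebra, so the computation of extensions takes place in a direct sum of finite-dimensional Lie superalgebras, one for each point. No transgression map appears, and $\Gamma$ need not be abelian. Apart from the Poincar\'e--Birkhoff--Witt (PBW) theorem and basic commutative algebra, the proofs quote only the two textbook facts in Section~\ref{ss:irreps}.

The statement of \cite[Theorem~5.7]{CM19} needs two corrections. First, an extension between irreducible $\g\otimes A/\m^n$-modules with $n>1$ need not be a $\g\otimes A/\m^n$-module, and in general one has to use $\g\otimes A/\m^{2n}$. Second, a tensor factor with an odd endomorphism doubles the contributions of the other points. Examples~\ref{eg:sl21} and~\ref{eg:queer} show that the original formula is false in both situations. Theorem~\ref{thm:main} covers every $\g$ and every pair of finite-dimensional irreducible modules, and it yields the original formula whenever that formula is true (Corollary~\ref{cor:original} and Remark~\ref{rmk:compare}).

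Several ingredients are borrowed. The elements $a_j,b_j$ in Lemma~\ref{lem:bracket} come from the Galois theory of commutative rings \cite{CHR65}, and Lau and Pianzola \cite{LP13} used Galois extensions to study modules for twisted forms. Proposition~\ref{prop:ann} is an equivariant version of an argument with perfect superalgebras found in \cite[\S3]{Sav14}. Proposition~\ref{prop:radical} extends a step in \cite[Theorem~7.1]{Sav14} and \cite[Proposition~3.5]{CM19}, and our proof of it uses Jacobson's trace argument \cite{Jac62}. The K\"unneth formula is also used in \cite{NS15,CM19}; for completeness we prove the case we need. The modules in Example~\ref{eg:sl21} are Kac-like modules, whose irreducibility and extensions are studied in general in \cite[\S\S2--3]{CM23}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} contains the conventions, the bracket identity and two lemmas on cocycles. The classification is proved in Section~\ref{sec:periplectic}. In Section~\ref{sec:ext} we prove the extension theorem, compare it with \cite{CM19} and give the examples.

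\section{Notation and Preliminaries} \label{sec:prelim}

\subsection{Notation}

The ground field $\kk$ is algebraically closed of characteristic zero. Modules, submodules and ideals of Lie superalgebras are $\mathbb Z_2$-graded, and $|v|$ is the parity of a homogeneous element $v$. For a Lie superalgebra $\s$ and an $\s$-module $M$, we write $M^\s$ for the space of invariants. As in \cite{CM19}, the spaces $\Hom_\s(V,W)=\Hom_\kk(V,W)^\s$ and $\Ext^1_\s(V,W)$ include both their even and odd parts. Isomorphisms may be odd, so a module is identified with its parity shift. Isomorphisms between cohomology groups are meant as isomorphisms of vector spaces.

\subsection{Irreducible modules for Lie superalgebras} \label{ss:irreps}

We use the following forms of the Schur and Wedderburn theorems (see \cite[\S12.2]{Kle05} or \cite[\S3.1]{CW12}).

\begin{enumerate}[(F1)]
\item Let $W$ be a finite-dimensional irreducible $\s$-module, and let $B$ be the image of $U(\s)$ in $\End_\kk(W)$. Then $\dim\End_\s(W)$ is $1$ or $2$. In the second case $W$ is said to be of \emph{type Q}, and $B$ contains an odd element $\varphi$ with $\varphi^2=1$ and $\varphi b=b\varphi$ for all $b\in B$.

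\item For $1\le i\le\ell$, let $W_i$ be a finite-dimensional irreducible $\s_i$-module. Suppose that exactly $q$ of them are of type Q, and put $\kappa(W_1,\dots,W_\ell)=\lfloor q/2\rfloor$. Then $W_1\otimes\dots\otimes W_\ell$ is a direct sum of $2^{\kappa(W_1,\dots,W_\ell)}$ copies of an irreducible $\bigoplus_i\s_i$-module, denoted $W_1\htimes\cdots\htimes W_\ell$. Every finite-dimensional irreducible $\bigoplus_i\s_i$-module arises in this way.
\end{enumerate}
This number $\kappa$ agrees with the one defined in \cite[\S2.2]{CM19}.

\subsection{Equivariant map superalgebras}

\begin{center}\begin{minipage}{.85\textwidth}\itshape
In the whole paper, $\g$ is a finite-dimensional simple Lie superalgebra, $A$ is a finitely generated, commutative, associative, unital algebra, and $\Gamma$ is a finite group of automorphisms of $A$ that also acts on $\g$. The action on $\maxspec(A)$ is assumed to be free.
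\end{minipage}\end{center}
\medskip

The bracket on $\g\otimes A$ is $[x\otimes a,y\otimes b]=[x,y]\otimes ab$, and $\Gamma$ acts diagonally. For a $\Gamma$-invariant ideal $I\subseteq A$, and for $x\in\g$ and $a\in A$, put
\[
\cL=(\g\otimes A)^\Gamma,\qquad \cL(I)=(\g\otimes I)^\Gamma,\qquad T(x,a)=\sum_{\gamma\in\Gamma}\gamma x\otimes\gamma a .
\]
By averaging over $\Gamma$, the ideal $\cL(I)$ is spanned by the $T(x,a)$ with $x\in\g$ and $a\in I$.

\begin{lemma} \label{lem:ev}
Let $\m_1,\dots,\m_\ell\in\maxspec(A)$ lie in distinct $\Gamma$-orbits, let $n_1,\dots,n_\ell>0$, and put $I=\prod_{i,\gamma}(\gamma\m_i)^{n_i}$. Reduction modulo the ideals $\m_i^{n_i}$ induces an isomorphism
\[
\cL/\cL(I)\cong\bigoplus_{i=1}^\ell\g\otimes A/\m_i^{n_i}.
\]
\end{lemma}

\begin{proof}
The ideals $(\gamma\m_i)^{n_i}$ are pairwise comaximal, so $I$ is their intersection. An invariant element of $\g\otimes\m_i^{n_i}$ lies in $\g\otimes(\gamma\m_i)^{n_i}$ for every $\gamma$. Hence the kernel of the reduction map is $\cL(I)$. By the Chinese remainder theorem, any class in $A/\m_i^{n_i}$ has a representative $a$ that lies in all the other ideals $(\gamma\m_j)^{n_j}$. Then $T(x,a)$ reduces to the class of $x\otimes a$ in the $i$-th summand, and to $0$ in the others.
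\end{proof}

\begin{lemma} \label{lem:bracket}
There are finitely many elements $a_j,b_j\in A$ such that
\begin{equation} \label{eq:bracket}
T([x,y],ab)=\sum_j\big[T(x,aa_j),\,T(y,bb_j)\big]\qquad\text{for all }x,y\in\g,\ a,b\in A.
\end{equation}
Consequently, for every $\Gamma$-invariant ideal $I\subseteq A$:
\begin{enumerate}[$(a)$]
\item $[\cL(I),\cL(I)]=\cL(I^2)$;
\item if $\g_{\bar0}=[\g_{\bar0},\g_{\bar0}]$, then $\cL(I)_{\bar0}=[\cL_{\bar0},\cL(I)_{\bar0}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, let $f_\gamma\colon A\otimes A\to A$ be the algebra homomorphism $a\otimes b\mapsto a\,\gamma(b)$. Let $\gamma\ne1$. A maximal ideal containing $v-\gamma v$ for all $v\in A$ would be fixed by $\gamma$, so we can write $1=\sum_r u_r(v_r-\gamma v_r)$. The element
\[
e_\gamma=1\otimes1-\sum_r(u_rv_r\otimes1-u_r\otimes v_r)
\]
satisfies $f_1(e_\gamma)=1$ and $f_\gamma(e_\gamma)=0$. Write $\prod_{\gamma\ne1}e_\gamma=\sum_ja_j\otimes b_j$. Then $\sum_ja_j\,\gamma(b_j)=\delta_{\gamma,1}$, and hence $\sum_j\gamma(a_j)\gamma'(b_j)=\delta_{\gamma,\gamma'}$. The right-hand side of \eqref{eq:bracket} is therefore
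\[
\sum_{\gamma,\gamma'}[\gamma x,\gamma'y]\otimes\gamma(a)\gamma'(b)\sum_j\gamma(a_j)\gamma'(b_j)=T([x,y],ab).
\]
For $(a)$, take $a,b\in I$ and use $\g=[\g,\g]$. For $(b)$, take $x,y\in\g_{\bar0}$, $a=1$ and $b\in I$. The reverse inclusions are clear.
\end{proof}

\subsection{First cohomology of Lie superalgebras}

Let $M$ be an $\s$-module. A homogeneous linear map $c\colon\s\to M$ is a \emph{cocycle} if
\begin{equation} \label{eq:cocycle}
c([x,y])=(-1)^{|x||c|}\,x\,c(y)-(-1)^{|y|(|x|+|c|)}\,y\,c(x)
\end{equation}
for all homogeneous $x,y\in\s$. The \emph{coboundary} of $w\in M$ is $\partial w\colon x\mapsto(-1)^{|x||w|}xw$. The space $\h^1(\s,M)$ is the span of the cocycles modulo the coboundaries, and $\Ext^1_\s(V,W)=\h^1(\s,\Hom_\kk(V,W))$.

\begin{lemma} \label{lem:truncate}
Let $\lie i$ and $\lie j$ be ideals of $\s$ with $\lie iM=0$ and $\lie j\subseteq[\lie i,\lie i]$. Then $\h^1(\s,M)\cong\h^1(\s/\lie j,M)$.
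\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, every cocycle vanishes on $[\lie i,\lie i]$. So $\s$ and $\s/\lie j$ have the same cocycles and the same coboundaries.
\end{proof}

\begin{lemma} \label{lem:kunneth}
For $1\le i\le\ell$, let $M_i$ be a finite-dimensional $\s_i$-module. Then
\[
\h^1\Big(\bigoplus_i\s_i,\ \bigotimes_iM_i\Big)\cong\bigoplus_i\Big(\h^1(\s_i,M_i)\otimes\bigotimes_{j\ne i}M_j^{\s_j}\Big).
\]
\end{lemma}

\begin{proof}
Invariants of an outer tensor product are the tensor product of the invariants. By induction, it is thus enough to treat an $\s$-module $M$ and a $\lie t$-module $N$. Since $\s$ acts only on the first factor, $\h^1(\s,M\otimes N)=\h^1(\s,M)\otimes N$, and similarly for $\lie t$. Let $c\colon\s\oplus\lie t\to M\otimes N$ be a cocycle. For $x\in\s$ and $y\in\lie t$, equation \eqref{eq:cocycle} reads
\begin{equation} \label{eq:mixed}
y\,c(x)=(-1)^{|y||c|}\,\partial\big(c(y)\big)(x).
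\end{equation}
So $\lie t$ annihilates the class of $c|_\s$. By symmetry, restriction to $\s$ and to $\lie t$ defines a map
\[
\h^1(\s\oplus\lie t,M\otimes N)\longrightarrow\big(\h^1(\s,M)\otimes N^{\lie t}\big)\oplus\big(M^\s\otimes\h^1(\lie t,N)\big).
\]
This map is onto, because a cocycle $\s\to M\otimes N^{\lie t}$ remains a cocycle when extended by zero on $\lie t$, and symmetrically.

Suppose that the class of $c$ is in the kernel. After subtracting a coboundary we have $c|_\s=0$, and then $c(\lie t)\subseteq M^\s\otimes N$ by \eqref{eq:mixed}. Also, $c$ agrees on $\lie t$ with $\partial w$ for some $w\in M\otimes N$. Any even linear projection $M\to M^\s$ induces a projection of $\lie t$-modules $M\otimes N\to M^\s\otimes N$. Applying it, we may assume that $w\in M^\s\otimes N$. Now $c=\partial w$ on $\s$ as well as on $\lie t$.
\end{proof}

\section{Equivariant periplectic map Lie superalgebras} \label{sec:periplectic}

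\subsection{Annihilators of finite-dimensional modules}

In this subsection $\g$ need not be periplectic.

\begin{proposition} \label{prop:ann}
Let $V$ be a finite-dimensional $\cL$-module. Then $\cL(J^r)V=0$, where $r>0$ and $J$ is the product of some finite $\Gamma$-invariant set of maximal ideals.
\end{proposition}

\begin{proof}
Let $K\subseteq\cL$ be the kernel of the action, and put
\[
I=\{a\in A\mid T(x,ab)\in K\text{ for all }x\in\g,\ b\in A\}.
\]
This is an ideal of $A$, and it is $\Gamma$-invariant because $T(\gamma x,\gamma a)=T(x,a)$. By \eqref{eq:bracket} and $\g=[\g,\g]$, it contains every $a$ such that $T(x,aa_j)\in K$ for all $x\in\g$ and all $j$. These are finitely many linear conditions on $a$, since $\g$ and $\cL/K$ are finite dimensional. So $A/I$ is finite dimensional. The product $J$ of the maximal ideals containing $I$ thus satisfies $J^r\subseteq I$ for some $r>0$, and $\cL(J^r)\subseteq\cL(I)\subseteq K$.
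\end{proof}

\begin{proposition} \label{prop:radical}
Assume that $\g_{\bar0}=[\g_{\bar0},\g_{\bar0}]$. Let $V$ be a finite-dimensional irreducible $\cL$-module, and let $J$ be a $\Gamma$-invariant ideal with $\cL(J^r)V=0$ for some $r>0$. Then $\cL(J)V=0$.
\end{proposition}

\begin{proof}
It suffices to show that, if $r\ge2$, then $\lie n=\cL(J^{r-1})$ annihilates $V$. Since $[\lie n,\lie n]\subseteq\cL(J^r)$, the elements of $\lie n$ act by supercommuting operators. In particular, the odd ones have square zero. By Lemma~\ref{lem:bracket}$(b)$, an even element $u\in\lie n$ is a sum $\sum_i[p_i,q_i]$ with $p_i\in\cL_{\bar0}$ and $q_i\in\lie n_{\bar0}$. On $V$, the operator $u$ commutes with each $q_i$, so
\[
\tr_V(u^e)=\sum_i\tr_V\big([p_i,\,q_iu^{e-1}]\big)=0\qquad\text{for all }e\ge1.
\]
Hence $u$ acts nilpotently. Homogeneous nilpotent operators that supercommute have a common null vector, so $V^{\lie n}\ne0$. As $\lie n$ is an ideal, $V^{\lie n}$ is a submodule, and thus equals $V$.
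\end{proof}

\subsection{Classification of finite-dimensional irreducible modules}

\begin{center}\textit{
In this subsection, $\g=\lie p(n)$ with $n\ge2$.
}\end{center}

Thus $\g$ consists of the block matrices $\left(\begin{smallmatrix}X&Y\\Z&-X^t\end{smallmatrix}\right)$ with $X\in\lie{sl}_{n+1}$, $Y$ symmetric and $Z$ skew-symmetric. The blocks $Z$, $X$, $Y$ give a $\mathbb Z$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. The components $\g_{\pm1}$ are odd, and $\g_{\bar0}=\g_0\cong\lie{sl}_{n+1}$ is perfect.

\begin{lemma} \label{lem:noQ}
No finite-dimensional irreducible $\g$-module is of type Q.
\end{lemma}

\begin{proof}
By the PBW theorem, $U(\g)=\Lambda(\g_{-1})\,U(\g_0)\,\Lambda(\g_1)$, so only finitely many degrees occur in $U(\g)$. Hence its homogeneous elements of nonzero degree are nilpotent. Suppose that $W$ is of type Q, and take $\varphi$ as in (F1). Being odd, $\varphi$ is a sum of images $u_i$ of homogeneous elements of odd degree. Each $u_i$ is nilpotent and commutes with $\varphi$. This gives $\dim W=\tr(\varphi^2)=\sum_i\tr(\varphi u_i)=0$, a contradiction.
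\end{proof}

For a Lie superalgebra $\s$, let $\irred(\s)$ be the set of isomorphism classes of its finite-dimensional irreducible modules. The group $\Gamma$ acts on $\irred(\g)$ by $\gamma[\rho]=[\rho\circ\gamma^{-1}]$. Let $\cP$ be the set of $\Gamma$-equivariant functions $\pi\colon\maxspec(A)\to\irred(\g)$ whose support $\{\m\mid\pi(\m)\text{ is nontrivial}\}$ is finite. Let $\ev_\m\colon\cL\to\g$ be reduction modulo $\m$, and define
\[
\cV(\pi)=\bigotimes_\m\ev_\m^*\pi(\m),
\]
where $\m$ runs over representatives of the orbits in the support of $\pi$. Since $\ev_{\gamma\m}=\gamma\circ\ev_\m$ on $\cL$, the isomorphism class of $\cV(\pi)$ does not depend on these representatives.

\begin{theorem} \label{thm:class}
The assignment $\pi\mapsto\cV(\pi)$ is a bijection $\cP\to\irred(\cL)$.
\end{theorem}

\begin{proof}
Let $S$ be a finite $\Gamma$-invariant set of maximal ideals, with orbit representatives $\m_1,\dots,\m_\ell$, and let $J_S$ be the product of the ideals in $S$. By Lemma~\ref{lem:ev}, $\cL/\cL(J_S)\cong\g^{\oplus\ell}$. By (F2) and Lemma~\ref{lem:noQ}, the finite-dimensional irreducible $\g^{\oplus\ell}$-modules are exactly the products $W_1\otimes\dots\otimes W_\ell$ with $W_i\in\irred(\g)$. Restriction to the $i$-th summand recovers $W_i$. Since $\Gamma$ acts freely, each such tuple equals $(\pi(\m_1),\dots,\pi(\m_\ell))$ for a unique $\pi\in\cP$ supported in $S$.

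So $\cV$ is a bijection from the functions supported in $S$ onto the classes in $\irred(\cL)$ annihilated by $\cL(J_S)$. Any two elements of $\cP$ are supported in a common $S$. By Propositions~\ref{prop:ann} and~\ref{prop:radical}, every class in $\irred(\cL)$ is annihilated by some $\cL(J_S)$.
\end{proof}

\section{Extensions} \label{sec:ext}

Now $\g$ is again any finite-dimensional simple Lie superalgebra. Fix maximal ideals $\m_1,\dots,\m_\ell$ in distinct $\Gamma$-orbits, integers $n_1,\dots,n_\ell>0$, and finite-dimensional irreducible $\g\otimes A/\m_i^{n_i}$-modules $V_i$ and $V_i'$. By Lemma~\ref{lem:ev},
\[
V=V_1\htimes\cdots\htimes V_\ell\qquad\text{and}\qquad V'=V'_1\htimes\cdots\htimes V'_\ell
\]
are irreducible $\cL$-modules. Every pair of finite-dimensional irreducible $\cL$-modules has this form, by (F2) and Proposition~\ref{prop:ann} applied to their direct sum. Put $\kappa=\kappa(V_1,\dots,V_\ell)$, $\kappa'=\kappa(V'_1,\dots,V'_\ell)$, and
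\[
E_i=\Ext^1_{\g\otimes A/\m_i^{2n_i}}(V_i,V_i'),\qquad
d_i=\delta_{1,n_i}\dim\m_i/\m_i^2,\qquad
\mu_i=2^{\#\{j\ne i\,\mid\,V_j\text{ is of type Q}\}}.
\]

\begin{theorem} \label{thm:main}
With this notation, the following hold.
\begin{enumerate}[$(a)$]
\item If $V_i\not\cong V_i'$ for at least two indices $i$, then $\Ext^1_\cL(V,V')=0$.

\item If $V_i\not\cong V_i'$ for exactly one index $i$, then $\Ext^1_\cL(V,V')^{\oplus2^{\kappa+\kappa'}}\cong E_i^{\oplus\mu_i}$.

\item If $V_i\cong V_i'$ for every $i$, then $\Ext^1_\cL(V,V')^{\oplus2^{\kappa+\kappa'}}\cong\bigoplus_{i=1}^\ell E_i^{\oplus\mu_i}$.

\item Suppose that $n_i=1$, or that $\g\otimes\m_i^{\lfloor n_i/2\rfloor}$ annihilates $V_i$ and $V_i'$. Then
\begin{equation} \label{eq:local}
E_i\cong\Ext^1_{\g\otimes A/\m_i^{n_i}}(V_i,V_i')\oplus\Hom_\g(\g\otimes V_i,V_i')^{\oplus d_i}.
\end{equation}
This hypothesis always holds when $\g_{\bar0}$ is perfect.
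\end{enumerate}
\end{theorem}

\begin{proof}
Put $\s_i=\g\otimes A/\m_i^{2n_i}$, $M_i=\Hom_\kk(V_i,V_i')$ and $M=\bigotimes_iM_i$. Then $M\cong\Hom_\kk(\bigotimes_iV_i,\bigotimes_iV_i')$, which by (F2) is a direct sum of $2^{\kappa+\kappa'}$ copies of $\Hom_\kk(V,V')$. Let $I=\prod_{i,\gamma}(\gamma\m_i)^{n_i}$. The ideal $\cL(I)$ annihilates $M$. Lemmas~\ref{lem:bracket}$(a)$ and~\ref{lem:ev} give
\[
\cL/[\cL(I),\cL(I)]=\cL/\cL(I^2)\cong\bigoplus_i\s_i.
\]
Therefore, by Lemmas~\ref{lem:truncate} and~\ref{lem:kunneth},
\[
\Ext^1_\cL(V,V')^{\oplus2^{\kappa+\kappa'}}
\cong\h^1(\cL,M)
\cong\h^1\Big(\bigoplus_i\s_i,\ \bigotimes_iM_i\Big)
\cong\bigoplus_i\Big(E_i\otimes\bigotimes_{j\ne i}\Hom_{\s_j}(V_j,V_j')\Big).
\]
The space $\Hom_{\s_j}(V_j,V_j')$ vanishes unless $V_j\cong V_j'$. In that case, by (F1), its dimension is $2$ if $V_j$ is of type Q, and $1$ otherwise. This proves $(a)$, $(b)$ and $(c)$.

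For $(d)$, suppose first that $n_i=1$. Then $\s_i=\g\ltimes\lie a$, where $\lie a=\g\otimes\m_i/\m_i^2$ is an abelian ideal that annihilates $M_i$, and $\lie a\cong\g^{\oplus d_i}$ as a $\g$-module. By \eqref{eq:cocycle}, a linear map $\s_i\to M_i$ is a cocycle exactly when it restricts to a cocycle on $\g$ and to a $\g$-homomorphism on $\lie a$. Coboundaries vanish on $\lie a$. Hence $E_i\cong\h^1(\g,M_i)\oplus\Hom_\g(\g,M_i)^{\oplus d_i}$, which is \eqref{eq:local}.

Suppose next that $n_i>1$, so that $d_i=0$, and put $r=\lfloor n_i/2\rfloor\ge1$. By hypothesis, $\lie i=\g\otimes\m_i^r/\m_i^{2n_i}$ annihilates $M_i$. Since $2r\le n_i$, the ideal $\lie j=\g\otimes\m_i^{n_i}/\m_i^{2n_i}$ lies in $[\lie i,\lie i]$. So \eqref{eq:local} follows from Lemma~\ref{lem:truncate}. Finally, if $\g_{\bar0}$ is perfect, then Proposition~\ref{prop:radical}, applied with the trivial group and $J=\m_i$, shows that $\g\otimes\m_i$ annihilates $V_i$ and $V_i'$.
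\end{proof}

The assertion of \cite[Theorem~5.7]{CM19} consists of $(a)$, together with $(b)$ and $(c)$ with each $E_i^{\oplus\mu_i}$ replaced by the right-hand side of \eqref{eq:local}. Theorem~\ref{thm:main} and Lemma~\ref{lem:noQ} thus give the following.

\begin{corollary} \label{cor:original}
The formulas of \cite[Theorem~5.7]{CM19} hold as stated if no $V_i$ is of type Q and the hypothesis of Theorem~\ref{thm:main}$(d)$ holds for every $i$. In particular, they hold without restriction for $\g=\lie p(n)$.
\end{corollary}

\begin{remark} \label{rmk:compare}
For given $V$ and $V'$, the hypothesis of $(d)$ can always be arranged by doubling the $n_i$. For arbitrary $n_i$, the right-hand side of \eqref{eq:local} embeds in the finite-dimensional space $E_i$; when $n_i>1$, the embedding is pull-back of cocycles. Comparing dimensions, the original version of $(b)$ or $(c)$ is true if and only if, for each index $i$ occurring in it, this embedding is onto and either $\mu_i=1$ or $E_i=0$. So Theorem~\ref{thm:main} contains every true instance of the original statement.
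\end{remark}

The remaining examples are not used above. They show that neither correction can be dropped.

\begin{example}[The exponent $2n_i$] \label{eg:sl21}
Let $\g=\lie{sl}(2|1)$, $A=\kk[t]$, $\Gamma=\{1\}$, $\ell=1$, $\m_1=(t)$ and $n_1=2$. The original formula predicts that $\Ext^1_{\g\otimes A}(V,V')\cong\Ext^1_{\g\otimes A/(t^2)}(V,V')$. By Remark~\ref{rmk:compare}, this is false as soon as some extension of $V$ by $V'$ is not annihilated by $\g\otimes t^2$.

Write $xt^k$ for $x\otimes t^k$. In terms of matrix units, let $x_i=e_{i3}$ and $y_i=e_{3i}$ for $i=1,2$. These span $\g_1$ and $\g_{-1}$ respectively, and $\g_0=\g_{\bar0}$. The character $\chi(X)=X_{33}$ of $\g_0$ satisfies $\chi([x_i,y_j])=\delta_{ij}$. For $r\ge2$, let $(\g_0\oplus\g_1)\otimes A/(t^r)$ act on a line $\kk v$ by
\[
(\g_1\otimes A)v=0,\qquad (X\otimes a)v=\chi(X)\,a'(0)\,v\quad(X\in\g_0),
\]
and let $K_r=\Lambda(\g_{-1}\otimes A/(t^r))v$ be the induced $\g\otimes A/(t^r)$-module.

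The module $K_2$ is irreducible. Indeed, put $w=(y_1t)(y_2t)v$. Multiplying in the exterior algebra, we see that every nonzero submodule contains $y_1y_2w$. As $\g\otimes t$ is abelian modulo $t^2$, we have $(x_it)w=(y_it)w=0$ and $(Xt)w=\chi(X)w$ for $X\in\g_0$. It follows that $(x_2t)(x_1t)y_1y_2w=w$ and $x_2x_1w=v$, and $v$ generates $K_2$. We take $V=K_2$.

\emph{Failure of the original $(b)$.} The abelian ideal $\lie n=\g\otimes(t^2)/(t^3)$ satisfies $\lie nv=(\g_{-1}t^2)v\ne0$ in $K_3$, and $\dim\g_{-1}=2$. Hence $N=\lie nK_3$ is a nonzero submodule, $K_3/N\cong K_2$, and $\lie n^3K_3=0$. Choose a maximal submodule $N'\subset N$ and put $V'=N/N'$. Since $\lie n$ acts nilpotently, it annihilates the irreducible module $V'$. Thus $K_3/N'$ is an extension of irreducible $\g\otimes A/(t^2)$-modules that is not annihilated by $\g\otimes t^2$. The element $z=\operatorname{diag}(1,1,2)$ acts on the $k$-th exterior power in $K_r$ by $k$. So $0$ is an eigenvalue of $z$ on $V$ but not on $V'$, and $V'\not\cong V$.

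\emph{Failure of the original $(c)$.} Let $R=\kk\oplus\kk t^2\subset A/(t^4)$, so that $A/(t^4)=R\oplus Rt$. Repeat the construction of $K_2$ over the base ring $R$, with $X\otimes(p+qt)$ acting on $Rv$ by $\chi(X)q$ for $p,q\in R$. The induced $\g\otimes A/(t^4)$-module is free over $R$ and reduces to $K_2$ modulo $t^2$. It is therefore a self-extension of $V$. In it, $(zt^3)v=2t^2v\ne0$. So the exponent $2n_1=4$ in the definition of $E_1$ cannot be lowered even to $3$.
\end{example}

\begin{example}[The multiplicities $\mu_i$] \label{eg:queer}
Let $\kk=\mathbb C$, and let $\g=\lie{psq}_4$ be the simple subquotient of the queer matrix superalgebra $\lie q_4$. The irreducible $\lie q_4$-module of highest weight $\lambda=(3,2,1,-6)$ is finite dimensional, because the differences $\lambda_i-\lambda_{i+1}$ are positive integers \cite[\S2.1]{CW12}. The identity matrix acts on it by zero, so it has an irreducible $\g$-subquotient $W$ of highest weight $\lambda$. The weight space $W_\lambda$ is an irreducible module for the Clifford algebra of the form $\sum_i\lambda_i\xi_i^2$ on the hyperplane $\sum_i\xi_i=0$. This form is nondegenerate of rank $3$, since $\sum_i\lambda_i^{-1}\ne0$. As the rank is odd, $W_\lambda$ has an odd automorphism. It induces one of $W$, the unique irreducible quotient of the module induced from $W_\lambda$. So $W$ is of type Q.

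Take $A=\kk[t]$, $\Gamma=\{1\}$, $\m_1=(t)$, $\m_2=(t-1)$ and $n_1=n_2=1$. Let $V_1=\kk$, $V_1'=\g$ and $V_2=V_2'=W$. Then $\kappa=\kappa'=0$ and $\mu_1=2$. By \eqref{eq:local}, $E_1$ contains $\Hom_\g(\g,\g)\ne0$. Theorem~\ref{thm:main}$(b)$ gives $\Ext^1_\cL(V,V')\cong E_1^{\oplus2}$, whereas the original formula gives $E_1$.
\end{example}

\end{document}
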